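\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\textup{(\arabic*)},leftmargin=*,itemsep=.25em}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\vb}[1]{\boldsymbol{#1}}
\newcommand{\eps}{\varepsilon}

\title{Maximal Independent Sets in\\ Logarithmically Sparse Set Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cS$ be an antichain on $n$ atoms in which each atom lies in $d_i$ blocks of size $i$ for $2\le i\le r$. Put $F(t)=\sum_i d_it^{i-1}$ and $D=\max_i d_i^{1/(i-1)}$, and define $\rho$ by $F(\rho)=\log D$. Schillewaert and Verstra\"ete showed that if all codegrees and common links are smaller than their natural scale by a factor $D^{\delta}$, then $\cS$ has a maximal independent set of size $(1+O((\log D)^{-\epsilon}))\rho n$, for a small $\epsilon=\epsilon(\delta,r)>0$. We prove that a factor $(\log D)^{3r}$ suffices, that the degrees need only be nearly equal, and that there is then a maximal independent set $I$ with
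\[
 |I|=\Bigl(1+O\Bigl(\frac1{\log D}\Bigr)\Bigr)\tau n,\qquad\text{where }\ F(\tau)=\log F'(\tau).
\]
A factor of order $\log D$ is necessary. In the $(r+1)$-uniform case of degree $d$, the size is $n\bigl((\log d+(r-1)\log\log d+O(1))/(rd)\bigr)^{1/r}$, and an independent set of this size exists whenever the maximum degree is at most $d$. For example, every projective plane of order $q$ has a complete arc of size $\sqrt{q(3\log q+\log\log q+O(1))}$.
\end{abstract}

\section{Introduction}

Complete arcs, maximal partial ovoids and independent dominating sets are all maximal independent sets in suitable set systems. A random construction of a large independent set may stop early at little cost. A random construction of a small maximal one may not, since every element left undecided might have to be added at the end. Schillewaert and Verstra\"ete~\cite{SV} recently overcame this difficulty for regular set systems whose local densities are small by a fixed power of the degree. In this paper, we replace that power by a power of the logarithm, relax the regularity, and determine the second-order term in the size of the set produced.

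\textbf{Set systems.} We follow the terminology of~\cite{SV}. The members of a set system $\cS$ are \emph{blocks}, and the elements of its ground set $X$ are \emph{atoms}. A set of atoms is \emph{independent} if it contains no block. We write $d_i(A)$ for the number of blocks of size $i$ containing a set $A$, and $d_i(v)=d_i(\{v\})$. For distinct atoms $x,y$, let $c_i(x,y)$ be the number of \emph{common links}, that is, sets $Y\subseteq X\setminus\{x,y\}$ such that $Y\cup\{x\}$ and $Y\cup\{y\}$ are blocks of size $i$. Logarithms are natural, and implicit constants depend only on $r$.

\begin{definition}\label{def:uniform}
Let $r\ge1$. A set system with blocks of size $r+1$ is \emph{log-sparse of degree $d$} if every atom lies in at most $d$ blocks, and
\begin{enumerate}
\item $d_{r+1}(A)\le d^{(r+1-|A|)/r}/(\log d)^{3r+3}$ whenever $2\le|A|\le r$, and
\item $c_{r+1}(x,y)\le d/(\log d)^{3r+3}$ for all distinct atoms $x,y$.
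\end{enumerate}
\end{definition}

The \emph{$\delta$-sparse} systems of~\cite{SV} have $d^{\delta/r}$ in place of $(\log d)^{3r+3}$. Under conditions of that strength, with $d$ at least a fixed power of $n=|X|$, Bennett and Bohman~\cite{BB} showed that the random greedy algorithm finds an independent set of size $\Omega(n((\log d)/d)^{1/r})$. Theorem~1.1 of~\cite{SV} gives, in every $d$-regular $\delta$-sparse system, a maximal independent set of size
\begin{equation}\label{eq:SV}
 \bigl(1+O_{\delta}((\log d)^{-\epsilon})\bigr)\,n\Bigl(\frac{\log d}{rd}\Bigr)^{\frac1r},
 \qquad \epsilon=\frac{\min\{\delta,1/2\}}{2^{21}(r+1)^2}.
\end{equation}
We obtain a more precise conclusion from weaker hypotheses:

\begin{theorem}\label{thm:uniform}
Let $r\ge1$, and let $d$ be sufficiently large in terms of $r$. Let $\cS$ be a set system with $n$ atoms and blocks of size $r+1$ which is log-sparse of degree $d$. If every atom lies in at least $d-d/\log d$ blocks, then $\cS$ has a maximal independent set $I$ with
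\[
 |I|=n\Bigl(\frac{\log d+(r-1)\log\log d+O(1)}{rd}\Bigr)^{\frac1r}.
\]
\end{theorem}

Random regular set systems show that the leading constant cannot be lowered~\cite[Section~12]{SV}. For $r=1$, the theorem says that a $d$-regular graph with codegrees at most $d/(\log d)^6$ has an independent dominating set of size $n(\log d+O(1))/d$. Harutyunyan, Horn and Verstra\"ete~\cite{HHV} proved an upper bound of this form for graphs of girth at least five.

\textbf{Maximum independent sets.} If maximality is not required, the lower bound on the degrees can be dropped, and the conclusion holds at each atom separately:

\begin{theorem}\label{thm:maxdegree}
For $r\ge1$ there is a constant $K$ such that the following holds for all sufficiently large $d$. If a set system with blocks of size $r+1$ is log-sparse of degree $d$, then it has a random independent set containing each atom with probability at least
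\[
 p=\Bigl(\frac{\log d+(r-1)\log\log d-K}{rd}\Bigr)^{\frac1r}.
\]
In particular, on $n$ atoms its independence number is at least $pn$, and its fractional chromatic number is at most $1/p$.
\end{theorem}

The study of such bounds in hypergraphs goes back to Ajtai, Koml\'os, Pintz, Spencer and Szemer\'edi~\cite{AKPSS}. The bound $(1-o(1))n((\log d)/(rd))^{1/r}$ was proved for uncrowded hypergraphs by Dhawan, Methuku and Vo~\cite{DMV} and by Yu and Zhang~\cite{YZ}, and for $\delta$-sparse systems in~\cite[Theorem~1.2]{SV}. Fractional versions for hypergraphs without certain short cycles appear in~\cite{DLMVY,YZ2}. When $r\ge2$, Theorem~\ref{thm:maxdegree} applies to all linear hypergraphs of large maximum degree, and it exceeds $n((\log d)/(rd))^{1/r}$ itself. When $r=1$, it gives $n(\log d-K)/d$, which is the form of Shearer's bound~\cite{Shearer} for triangle-free graphs. For graphs of small codegree, Campos, Jenssen, Michelen and Sahasrabudhe~\cite{CJMS} proved the bound $(1-o(1))n(\log d)/d$ when the codegrees are at most $d/(2\log d)^7$.

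\textbf{Non-uniform set systems.} Both theorems follow from a result on mixed block sizes. Let $r\ge2$ now bound the block size, and let $\vb d=(d_2,\dots,d_r)$ be a sequence of non-negative reals. We put
\[
 D=\max_{2\le i\le r}d_i^{\frac1{i-1}},\qquad F(t)=\sum_{i=2}^rd_it^{i-1},\qquad F_v(t)=\sum_{i=2}^rd_i(v)t^{i-1}.
\]
As in~\cite{SV}, let $\rho>0$ satisfy $F(\rho)=\log D$. For large $D$, Lemma~\ref{lem:tau} shows that there is exactly one $\tau\ge\rho$ with
\begin{equation}\label{eq:tau}
 F(\tau)=\log F'(\tau).
\end{equation}

\begin{definition}\label{def:mixed}
An antichain $\cS$ with block sizes between $2$ and $r$ is \emph{log-sparse with degree vector $\vb d$} if, for $2\le i\le r$, every atom $v$ has $d_i(v)\le d_i$, and
\begin{enumerate}
\item $d_i(A)\le D^{i-|A|}/(\log D)^{3r}$ whenever $2\le|A|<i$, and
\item $c_i(x,y)\le D^{i-1}/(\log D)^{3r}$ for all distinct atoms $x,y$.
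\end{enumerate}
\end{definition}

An independent set $I$ \emph{covers} an atom $v$ if $v\in I$ or $I\cup\{v\}$ contains a block. Thus $I$ is maximal exactly when it covers every atom. Our main theorem makes no regularity assumption; small degrees enter only through its error terms.

\begin{theorem}\label{thm:main}
For $r\ge2$ there are constants $K$ and $D_0$ with the following property. Let $\cS$ be an antichain on a set $X$ of $n$ atoms which is log-sparse with degree vector $\vb d$, and suppose $D\ge D_0$.
\begin{enumerate}
\item There is a random independent set $I$ such that, for every $v\in X$,
\[
 |\PP(v\in I)-\tau|\le Ke^{-F(\tau)}\qquad\text{and}\qquad \PP(I\text{ does not cover }v)\le Ke^{-F_v(\tau)}.
\]
\item There is a maximal independent set $I$ with
\[
 \bigl||I|-\tau n\bigr|\le K\sum_{v\in X}e^{-F_v(\tau)}.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main}
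Suppose in addition that $d_i(v)\ge(1-1/\log D)d_i$ for all $i$ and $v$. Then $\cS$ has a maximal independent set $I$ with
\[
 |I|=\Bigl(1+O\Bigl(\frac1{\log D}\Bigr)\Bigr)\tau n=\Bigl(1+O\Bigl(\frac{\log\log D}{\log D}\Bigr)\Bigr)\rho n.
\]
\end{corollary}

For fixed $\delta$ and large $D$, every $\delta$-sparse antichain is log-sparse. So Corollary~\ref{cor:main} contains the main theorem of Schillewaert and Verstra\"ete~\cite[Theorem~1.3]{SV}, and shows that its exponent $\epsilon$ may be any number less than one. The factor $(\log D)^{3r}$ in Definition~\ref{def:mixed} cannot be replaced by $\frac13\log D$; see Section~\ref{sec:sharp}. A power of the logarithm is therefore the correct scale for the sparseness condition.

\textbf{Geometric applications.} A \emph{complete arc} in a projective plane is a maximal set of points with no three collinear. Kim and Vu~\cite{KV} found complete arcs of size $\sqrt q(\log q)^{O(1)}$ in planes of order $q$, and the size $(1+o(1))\sqrt{3q\log q}$ was obtained in~\cite{SV}.

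\begin{theorem}\label{thm:arc}
Every projective plane of sufficiently large order $q$ has a complete arc of size $\sqrt{q(3\log q+\log\log q+O(1))}$.
\end{theorem}

A \emph{partial ovoid} of a polar space is a set of pairwise non-collinear points. Small maximal partial ovoids are found in~\cite{SV} when the rank is fixed. If the rank grows, then the collinearity graph is not $\delta$-sparse for any fixed $\delta$, but it may still be log-sparse. Below, $e\in\{0,\frac12,1,\frac32,2\}$ is the usual parameter of the polar space, whose value is recalled in Section~\ref{sec:apps}.

\begin{theorem}\label{thm:polar}
Let $q$ be sufficiently large and $3\le m\le q^{1/7}$. Every classical polar space of rank $m$ and parameter $e$ over $\mathbb F_q$ has a maximal partial ovoid of size $(2m+e-3)q\log q+O(q)$.
\end{theorem}

\textbf{Independent sets in Steiner systems.} Theorem~\ref{thm:uniform} also refines the estimate $(1+o(1))\sqrt{n\log n}$ of~\cite{SV} for Steiner triple systems:

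\begin{theorem}\label{thm:steiner}
For sufficiently large $n$, every $n$-point Steiner triple system has a maximal independent set of size $\sqrt{n(\log n+\log\log n+O(1))}$.
\end{theorem}

For infinitely many $n$, there are Steiner triple systems in which every maximal independent set has more than $\lfloor\sqrt{n(\log n-3\log\log n)}\rfloor$ points~\cite[Section~11]{SV}. Along that sequence, the worst case for the smallest maximal independent set is thus $\sqrt{n(\log n+O(\log\log n))}$.

\textbf{Organization.} Section~\ref{sec:process} defines one round of a continuous-time process and states its performance. Section~\ref{sec:tools} contains the martingale tools, and Section~\ref{sec:analysis} analyzes the round. In Section~\ref{sec:complete} we iterate the round and prove Theorem~\ref{thm:main}, together with Corollary~\ref{cor:main} and Theorems~\ref{thm:uniform} and~\ref{thm:maxdegree}. Section~\ref{sec:apps} gives the applications, and Section~\ref{sec:sharp} gives the construction showing that a logarithmic factor is needed.

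\section{The random process}\label{sec:process}

\subsection{The idealized process}

This subsection is motivation only. If an independent set of density $t$ behaved like a random set, then a proportion $e^{-F(t)}$ of the atoms would be uncovered, and adding one more atom would cover about $F'(t)e^{-F(t)}$ others. Equation~\eqref{eq:tau} describes the moment when this number equals one. For the random greedy algorithm on hypergraphs of large girth, see Nie and Verstra\"ete~\cite{NV}.

We borrow several ideas. Equalizing the survival probabilities is a device from the nibble method~\cite{AKS}. Its use here, with ineligible atoms kept in the system so that they can still be covered, follows~\cite{SV}, as does the description of the residual degrees by the polynomial $F(T+\pi t)-F(T)$. Martingale weights on atoms, with special treatment of bad atoms, come from Johansson's method; see~\cite[Chapter~13]{MR} and~\cite{MS,DLMVY}. The moment calculation in Lemma~\ref{lem:poly} adapts the one for independent variables in~\cite[Proposition~3.3]{SV}, in the spirit of Kim and Vu~\cite{KVpoly}.

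Two features of our process lead to the improvement. First, an atom at which some estimate fails stays in the process but stops interacting with other atoms. This gives a correlation inequality for any number of atoms which holds by construction (Lemma~\ref{lem:product}), and it removes the need for the local lemma. Second, one round reduces the degree scale from $D$ to a power of $\log D$, and leaves a system of the same kind. Equation~\eqref{eq:tau} is almost invariant under this step, so the round can be repeated until the degrees are bounded.

\subsection{Marked systems}

A \emph{marked system} $(\cS,X,V)$ consists of an antichain $\cS$ on $X$, with block sizes between $2$ and $r$, and a set $V\subseteq X$ of \emph{eligible} atoms. For $v\in X$, let
\[
 \cS_v=\{S\in\cS: v\in S\subseteq V\cup\{v\}\},\qquad F_v(t)=\sum_{S\in\cS_v}t^{|S|-1}.
\]
When $V=X$, this agrees with the earlier definition of $F_v$. The system is \emph{$(\theta,\kappa)$-sparse} if the following hold for every $v\in X$.
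\begin{enumerate}[label=\textup{(S\arabic*)}]
\item For every set $A\ni v$ with $|A|\ge2$, we have $\sum_{S\in\cS_v,\,S\supsetneq A}\theta^{|S\setminus A|}\le\kappa$.
\item For every $x\in V\setminus\{v\}$, we have $\sum_Y\theta^{|Y|}\le\kappa$, where $Y$ runs over the common links of $v$ and $x$ contained in $V$.
\end{enumerate}
Given a number $L$, which is always sufficiently large in terms of $r$, we set
\begin{equation}\label{eq:params}
 \eps=L^{-1/10},\qquad \eta=L^{-33/10},\qquad \kappa=L^{-2r-1/2}.
\end{equation}

\subsection{Performance of one round}

\begin{proposition}\label{prop:round}
Let $0<T<\theta$ with $\theta\ge e^{-2L}$. Let $g$ be a positive continuous function on $[0,T]$, and put
\[
 \pi(t)=\exp\Bigl(-\int_0^tg\Bigr),\qquad \pi_*=\pi(T),\qquad \theta^*=\frac{\theta-T}{\pi_*}.
\]
Suppose $\theta/\pi_*\le\kappa$. Let $(\cS,X,V)$ be $(\theta,\kappa)$-sparse, and suppose that for all $v\in X$ and $0\le t\le T$,
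\begin{equation}\label{eq:hyp}
 F_v(\theta)\le L\qquad\text{and}\qquad F_v'(t)+2\eps/\theta\le g(t).
\end{equation}
Then there are a random independent set $I\subseteq V$ and a random marked system $(\cS^*,X^*,V^*)$, with $X^*\subseteq X$, $V^*\subseteq V\setminus I$ and degree polynomials $F_v^*$, such that the following hold.
\begin{enumerate}
\item If $I^*\subseteq V^*$ is independent in $\cS^*$, then $I\cup I^*$ is independent in $\cS$, and covers every atom of $X^*$ that $I^*$ covers in $\cS^*$.
\item The new system is $(\theta^*,\eta)$-sparse, and for $v\in X^*$ and $0\le t\le\theta^*$,
\[
 (F^*_v)'(t)\le\pi_*\bigl(F_v'(T+\pi_*t)+\eps/\theta\bigr).
\]
\item For each $v\in X$ there is an event $\mathcal E_v$, of probability at most $e^{2\eps-F_v(T)}$, on which $v\in X^*$ and
\[
 F^*_v(\theta^*)\ge F_v(\theta)-F_v(T)-2\eps.
\]
The probability that $\mathcal E_v$ fails and $I$ does not cover $v$ is at most $e^{-10L}$.
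\item For $v\in V$, let $Z_v=\vb1_{\{v\in I\}}+\theta^*\vb1_{\{v\in V^*\}}$. Then $\PP(v\in V^*)\le\pi_*$ and $|\EE(Z_v)-\theta|\le e^{-10L}$, and
\[
 \EE\Bigl|\sum_{v\in V}Z_v-\theta|V|\Bigr|\le\bigl(2\theta\sqrt\eta+e^{-10L}\bigr)|V|+\sqrt{\theta|V|}.
\]
\end{enumerate}
\end{proposition}

We assume the hypotheses of this proposition until the end of Section~\ref{sec:analysis}. They imply
\begin{equation}\label{eq:basic}
 \theta\le\kappa,\qquad \int_0^Tg\le2L,\qquad |\cS_v|\le L\theta^{1-r}=e^{O(L)}.
\end{equation}

\subsection{Definition of the actual process}

At time $t\in[0,T]$ we have disjoint sets $J_t,V_t\subseteq V$ of \emph{selected} and \emph{live} atoms, and a set $W_t\subseteq X$ of \emph{flagged} atoms. We start with $J_0=\varnothing$ and $V_0=V$. Distinct atoms $u,x$ are \emph{adjacent} at time $t$ if some block $S\supseteq\{u,x\}$ has $S\setminus\{u,x\}\subseteq J_t$.

\textbf{Weights.} Let $b=b(t)=\theta/\pi(t)$, so that $b\le\kappa$. Suppressing $t$, we define
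\[
 y_u=b\,\vb1_{\{u\in V_t\}},\qquad
 p_u(s)=\vb1_{\{u\in J_t\}}+\frac{s-t}{\pi(t)}\vb1_{\{u\in V_t\}}.
\]
We write $p_u=p_u(2\theta)$ and $p_B=\prod_{u\in B}p_u$. Then $y_u\le\kappa$ and $y_u\le p_u\le1$.

A block $S\in\cS_v$ has \emph{order} $k\ge1$ at $v$ if $S\setminus\{v\}$ consists of $k$ live atoms and some selected atoms. Let $n_k(v)$ be the number of such blocks, and let
\[
 H_v(t,s)=\sum_{k\ge1}k\,n_k(v)\,\frac{(s-t)^{k-1}}{\pi(t)^k}.
\]
This is a polynomial in $s$ of degree at most $r-2$, with $H_v(0,s)=F_v'(s)$ and $H_v(t,t)=n_1(v)/\pi(t)$. For $v\in X$, $A\ni v$ with $|A|\ge2$, and $x\in V\setminus\{v\}$, we also define
\begin{align*}
 P_{v,A}&=\sum_{\substack{S\in\cS_v\\S\supsetneq A}}\ \sum_{z\in S\setminus A}y_z\,p_{S\setminus(A\cup\{z\})},\\
 Q_{v,x}&=\sum_{\substack{S\in\cS_v\\x\notin S}}\ \sum_{\substack{S'\in\cS_x\\v\notin S'}}\ \sum_{z\in S\cap S'}y_z\,p_{(S\cup S')\setminus\{v,x,z\}},\\
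 R_v&=\sum_{S\in\cS_v}\ \sum_{\substack{S'\in\cS,\ S'\subseteq V\cup\{v\}\\S'\ne S,\ |S\cap S'|\ge2}}\ \sum_{z\in(S\cap S')\setminus\{v\}}y_z\,p_{(S\cup S')\setminus\{v,z\}}.
\end{align*}
These control codegrees, common links and overlapping blocks, respectively. We shall often use the following observation: a term of one of these sums is at least $b^k$ if it involves $k$ live atoms, including $z$, and its remaining atoms are selected.

\textbf{Flags.} An atom $v\notin J_t$ is flagged, permanently, at the first time when one of the following inequalities fails:
\begin{gather}
 P_{v,A}<\eta\ \text{ for all }A,\qquad Q_{v,x}<\eta\ \text{ for all }x,\qquad R_v<\eta,\label{eq:flag1}\\
 \max_{0\le s\le\theta}|H_v(t,s)-F_v'(s)|<\eps/\theta.\label{eq:flag2}
\end{gather}
Flagging does not affect whether an atom is live. An atom that is unflagged when it is selected is never flagged.

\textbf{Transitions.} There are two kinds of transition.
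\begin{enumerate}
\item Each live atom $x$ is \emph{selected} at rate $1/\pi(t)$, and moves from $V_t$ to $J_t$. If $x$ is unflagged, then it \emph{kills} every unflagged live atom adjacent to it just before the transition; these atoms leave $V_t$.
\item Each live atom $u$ is \emph{discarded} from $V_t$ at rate $g(t)-(1+a_u)/\pi(t)$. Here $a_u=0$ if $u$ is flagged, and otherwise $a_u$ is the number of unflagged live atoms adjacent to $u$.
\end{enumerate}
The second rate is non-negative by \eqref{eq:hyp}. Indeed, $1/\pi(t)\le\kappa/\theta\le\eps/\theta$, and for unflagged $u$ we have $a_u/\pi(t)\le H_u(t,t)\le F_u'(t)+\eps/\theta$. There are at most $|V|$ transitions, so the process is well defined; we take its paths to be right-continuous.

Two facts hold in every state of the process.
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item Each live atom leaves $V_t$ at total rate exactly $g(t)$, and is selected at rate exactly $1/\pi(t)$.
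\item Two given live atoms $u,u'$ are killed by the same selection at rate at most $\eta/\theta$.
\end{enumerate}
For (F2), the rate is zero if $u$ is flagged. Otherwise, each live atom $z$ adjacent to both contributes a term $b$ to $Q_{u,u'}$, so the rate is at most $Q_{u,u'}/\theta$.

\textbf{The output.} We put $I=J_T\setminus W_T$ and $V^*=V_T\setminus W_T$. Let $X^*$ be the set of atoms outside $W_T$ that are not covered by $I$. Let $\cS^*$ consist of the distinct inclusion-minimal members of
\[
 \{S\setminus I: S\in\cS,\ S\setminus I\subseteq X^*\}.
\]

\section{Probabilistic tools}\label{sec:tools}

Consider a function of the state that is smooth in $t$ between transitions. Its \emph{drift} is its time derivative plus the sum, over all possible transitions, of the rate times the resulting jump. Subtracting the integral of the drift gives a martingale. The predictable quadratic variation of this martingale is the integral of the sum of the rates times the squared jumps. We use the continuous-time form of Freedman's inequality~\cite{Freedman}, as given by van de Geer~\cite[Lemma~2.1]{vdG}.

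\begin{proposition}\label{prop:freedman}
Let $(M_t)_{0\le t\le T}$ be a martingale with $M_0=0$, whose paths are right-continuous with left limits. Suppose that its jumps are at most $a$ in absolute value and that its predictable quadratic variation is at most $w$. Then, for $\lambda>0$,
\[
 \PP\Bigl(\sup_{t\le T}|M_t|\ge\lambda\Bigr)\le2\exp\Bigl(-\frac{\lambda^2}{2(a\lambda+w)}\Bigr).
\]
\end{proposition}

The next lemma is our substitute for independence.

\begin{lemma}\label{lem:product}
Let $s\in\{\theta,2\theta\}$. For each $u\in V$, the process $p_u(s)$ is a martingale with values in $[0,1]$ and initial value $s$. For every $B\subseteq V$ and every stopping time $\sigma\le T$, at time $\sigma$ we have
\[
 \EE\Bigl(\prod_{u\in B}p_u(s)\Bigr)\le s^{|B|}\exp\Bigl(\eta\binom{|B|}2\Bigr).
\]
\end{lemma}

\begin{proof}
While $u$ is live, the time derivative of $p_u(s)$ is $gp_u(s)-1/\pi$. By (F1), the transitions contribute $-gp_u(s)+1/\pi$. So the drift is zero.

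Let $\Pi=\prod_{u\in B}p_u(s)$. For a given transition, let $\Delta_u$ be the jump of $p_u(s)$, and let
\[
 \ell=\sum_{u\in B}\Delta_u\prod_{u'\in B\setminus\{u\}}p_{u'}(s).
\]
Since each factor has zero drift, the drift of $\Pi$ is the sum over transitions of the rate times $\Delta\Pi-\ell$. Suppose the transition kills $k$ atoms of $B$. If $k=0$, then at most one factor changes, and $\Delta\Pi=\ell$. If $k\ge1$, then $\Delta\Pi=-\Pi$. Also $\ell\ge-k\Pi$, because the only other factor that can change is that of the selected atom, which increases. In both cases $\Delta\Pi-\ell\le\binom k2\Pi$. By (F2), the drift of $\Pi$ is at most $\binom{|B|}2\eta\Pi/\theta$. Hence $\Pi\exp(-\binom{|B|}2\eta t/\theta)$ is a bounded supermartingale, and the lemma follows by optional stopping, as $T\le\theta$.
\end{proof}

\section{Analysis of one round}\label{sec:analysis}

We show that a given atom $v\in X$ is very unlikely to be flagged, and then prove Proposition~\ref{prop:round}.

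\subsection{Counting blocks and pairs of blocks}

In this subsection and the next, all blocks are contained in $V\cup\{v\}$. Let $N$ be a set with $v\in N\subseteq V\cup\{v\}$ and $|N|=O(1)$. The \emph{$N$-weight} of a block $S$ is $(2\theta)^{|S\setminus N|}$, and that of a pair $(S,S')$ is $(2\theta)^{|(S\cup S')\setminus N|}$. Thus the $N$-weight of a pair is the $N$-weight of $S$ times the $(N\cup S)$-weight of $S'$.

\begin{lemma}\label{lem:count}
The following bounds hold for total $N$-weights.
\begin{enumerate}
\item The blocks $S$ with $|S\cap N|\ge2$ have weight $O(1)$, and those which also satisfy $S\nsubseteq N$ have weight $O(\kappa)$.
\item The blocks containing a given atom $x\in N$ have weight $O(L)$.
\item Given $x\in N\setminus\{v\}$, the pairs $(S,S')$ with $v\in S$, $x\in S'$ and $S\cap S'\nsubseteq N$ have weight $O(L\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
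For (1), there are $O(1)$ blocks inside $N$. We group the others according to $A=S\cap N$ and apply (S1), at $v$ if $v\in A$ and at any atom of $A$ otherwise. For (2), the blocks with $S\cap N=\{x\}$ have weight at most $F_x(2\theta)=O(L)$, and (1) accounts for the rest.

For (3), first consider pairs with $S'\nsubseteq N\cup S$. Such a block $S'$ has at least two atoms in $N\cup S$, namely $x$ and an atom of $(S\cap S')\setminus N$. We sum over $S'$ by (1), applied to $N\cup S$, and then over $S$ by (2), obtaining $O(L\kappa)$. The pairs with $S\nsubseteq N\cup S'$ are treated symmetrically. In every other pair, $S\setminus N=S'\setminus N\ne\varnothing$, and each block determines the other up to $O(1)$ choices. If one of them has two atoms in $N$, then (1) gives $O(\kappa)$. Otherwise $S\setminus N$ is a common link of $v$ and $x$, and (S2) gives $O(\kappa)$.
\end{proof}

\subsection{Bounds for $P_{v,A}$, $Q_{v,x}$ and $R_v$}

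\begin{lemma}\label{lem:poly}
Let $\Phi$ be one of $P_{v,A}$, $Q_{v,x}$ and $R_v$. The probability that $\Phi\ge\eta$ at some time is at most $\exp(-\Omega(L\log L))$.
\end{lemma}

\begin{proof}
We write $\Phi=\sum_\alpha y_{z_\alpha}p_{B_\alpha\setminus\{z_\alpha\}}$, where $z_\alpha\in B_\alpha\subseteq V$. In the three cases, $B_\alpha$ is $S\setminus A$, $(S\cup S')\setminus\{v,x\}$ and $(S\cup S')\setminus\{v\}$, so $|B_\alpha|\le2r-3$. Let $m=\lceil L\rceil$. For $U\subseteq V$, we put
\[
 \omega(\alpha,U)=\begin{cases}\kappa\,(2\theta)^{|B_\alpha\setminus U|},&z_\alpha\in U,\\(2\theta)^{|B_\alpha\setminus U|},&z_\alpha\notin U,\end{cases}
 \qquad \mu=\max_{|U|\le2rm}\sum_\alpha\omega(\alpha,U).
\]

Let $\sigma$ be the first time at which $\Phi\ge\eta$, or $T$ if there is no such time. We expand $\Phi^m$ as a sum over tuples $(\alpha_1,\dots,\alpha_m)$, and put $U_j=B_{\alpha_1}\cup\dots\cup B_{\alpha_j}$, with $U_0=\varnothing$. Since $y_u\le p_u\le1$ and $y_u\le\kappa$, the $j$th factor is at most $p_{U_j\setminus U_{j-1}}$, and at most $\kappa\, p_{U_j\setminus U_{j-1}}$ if $z_{\alpha_j}\in U_{j-1}$. We apply Lemma~\ref{lem:product} to $U_m$. Since $\eta(2rm)^2=o(1)$, at time $\sigma$ we obtain
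\begin{equation}\label{eq:moment}
 \EE(\Phi^m)\le2\sum_{\alpha_1,\dots,\alpha_m}\ \prod_{j=1}^m\omega(\alpha_j,U_{j-1})\le2\mu^m.
\end{equation}

To bound $\mu$, we fix $U$ and group the terms according to $Y=B_\alpha\cap U$. Let $N$ be $Y\cup A$, $Y\cup\{v,x\}$ or $Y\cup\{v\}$ in the three cases. Then $(2\theta)^{|B_\alpha\setminus U|}$ is the $N$-weight of the block or pair defining $\alpha$, and each block or pair defines at most $r$ terms.

First consider the terms with $z_\alpha\in Y$. There are $O(L^{2r-3})$ choices of $Y$. The block $S$ has the two atoms $v,z_\alpha$ in $N$, and the block $S'$, if present, has two atoms in $N\cup S$. By Lemma~\ref{lem:count}(1), the total $N$-weight for each $Y$ is $O(1)$. With the extra factor $\kappa$, these terms contribute $O(L^{2r-3}\kappa)$.

Next consider the terms with $z_\alpha\notin Y$, so that $z_\alpha\notin N$. Now $|Y|\le2r-4$, and there are $O(L^{2r-4})$ choices of $Y$. We claim that the total $N$-weight for each $Y$ is $O(L\kappa)$. For $P_{v,A}$ this follows from Lemma~\ref{lem:count}(1), and for $Q_{v,x}$ from Lemma~\ref{lem:count}(3). For $R_v$, the pairs with $S'\nsubseteq N\cup S$ have weight $O(L\kappa)$ by parts (1) and (2). In any other pair, the antichain property gives $S'\nsubseteq S$, so $S'$ contains an atom of $N\setminus S\subseteq N\setminus\{v\}$, and part (3) applies. This proves the claim.

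Therefore $\mu=O(L^{2r-3}\kappa)=O(L^{-7/2})$, and $\mu/\eta=O(L^{-1/5})$. The lemma follows from \eqref{eq:moment} and Markov's inequality.
\end{proof}

\subsection{Concentration of $H_v(t,s)$}

We first record two estimates that hold while $v$ is neither selected nor flagged. We abbreviate $n_k=n_k(v)$. Since $H_v(t,\cdot)-F_v'$ has bounded degree, \eqref{eq:flag2} gives $|H_v(t,2\theta)-F_v'(2\theta)|=O(\eps/\theta)$. Hence
\begin{equation}\label{eq:mass}
 \sum_{k\ge1}n_kb^k\le\theta H_v(t,2\theta)\le\theta F_v'(2\theta)+O(\eps)=O(L).
\end{equation}
For a live atom $x\ne v$, let $m_x$ be the number of blocks of order one at $v$ that contain $x$. Each ordered pair of distinct such blocks contributes a term $b$ to $R_v$, so
\begin{equation}\label{eq:mult}
 b\sum_xm_x(m_x-1)\le R_v<\eta.
\end{equation}

\begin{lemma}\label{lem:H}
The probability that $v$ is flagged at a time when \eqref{eq:flag2} fails is at most $\exp(-\Omega(L^{11/10}))$.
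\end{lemma}

\begin{proof}
We fix $s\in[0,\theta]$. Let $\Psi_t=\theta(H_v(t,s)-F_v'(s))$, stopped as soon as $v$ is flagged or selected, and with the jump caused by the selection of $v$ omitted. Then $\Psi_0=0$. A block of order $k$ at $v$ contributes
\[
 \phi_k=\theta k(s-t)^{k-1}\pi(t)^{-k}
\]
to $\theta H_v(t,s)$. Putting $\phi_0=0$, we have
\begin{equation}\label{eq:phi}
 |\phi_k|\le rb^k\qquad\text{and}\qquad \frac{d\phi_k}{dt}=kg\phi_k-\frac k\pi\phi_{k-1}.
\end{equation}
A block of $\cS_v$ that has no order contributes zero, now and at all later times. All the estimates below refer to times before $\Psi$ is stopped.

\emph{The drift.} Let $S$ have order $k$ at $v$, and consider the $k$ live atoms of $S\setminus\{v\}$. Let $\lambda_1$ be the rate of transitions in which at least one of them leaves $V_t$. Let $\lambda_2$ be the rate of transitions in which one of them is selected and the others stay live. By \eqref{eq:phi}, the drift of the contribution of $S$ is
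\[
 (kg-\lambda_1)\phi_k-(k/\pi-\lambda_2)\phi_{k-1}.
\]
Let $\chi_S=1$ if two of these $k$ atoms are adjacent, and $\chi_S=0$ otherwise. Two of them leave $V_t$ together only if both are killed, or if one is selected and kills the other. So (F1) and (F2) give
\[
 0\le kg-\lambda_1=O(\eta/\theta+\chi_S/\pi),\qquad 0\le k/\pi-\lambda_2=O(\chi_S/\pi).
\]
Since $1/\pi=b/\theta$ and $b\le1$, the drift of the contribution of $S$ is $O((\eta+\chi_S)b^k/\theta)$.

If $\chi_S=1$, let $S'$ be a block witnessing the adjacency. Then $v\notin S'$, because $v$ is not selected. Thus $S'\ne S$, and the pair $(S,S')$ contributes at least $b^k$ to $R_v$. Summing over $S$ and using \eqref{eq:flag1} and \eqref{eq:mass}, we see that $\theta H_v(t,s)$ has drift $O(\eta L/\theta)$. The selection of $v$ has rate at most $\kappa/\theta$, and changes $\theta H_v(t,s)$ by $O(L)$, by \eqref{eq:mass}. Omitting this jump alters the drift by $O(\kappa L/\theta)$. The integral of the absolute drift of $\Psi$ is therefore $O(\eta L)=o(\eps)$.

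\emph{The jumps.} Suppose an atom $x\ne v$ is selected or discarded. There are three types of block whose contribution can change.
\begin{enumerate}
\item A block of order $k\ge2$ containing $x$ changes its contribution by $O(b^{k-1})$, and supplies a term of size at least $b^{k-1}$ to $P_{v,\{v,x\}}$.
\item The blocks of order one containing $x$ change their contributions by $bm_x$ in total. By \eqref{eq:mult}, this is at most $\kappa+\eta$.
\item A block $S$ of order $k$ not containing $x$ is affected only if $x$ kills some $z\in S\setminus\{v\}$, and then its contribution changes by $O(b^k)$. A block $S'$ witnessing the adjacency of $x$ and $z$ avoids $v$, so $(S,S',z)$ supplies a term of size at least $b^k$ to $Q_{v,x}$.
\end{enumerate}
By \eqref{eq:flag1}, every jump of $\Psi$ is $O(\eta)$.

\emph{The quadratic variation.} By (F1) and \eqref{eq:mass}, the sum over transitions of the rate times the absolute jump of $\Psi$ is at most
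\[
 \sum_{k\ge1}n_k\Bigl(kg|\phi_k|+\frac k\pi|\phi_{k-1}|\Bigr)=O\bigl((g+1/\theta)L\bigr).
\]
Its integral is $O(L^2)$, by \eqref{eq:basic}. As the jumps are $O(\eta)$, the martingale part of $\Psi$ has predictable quadratic variation $O(\eta L^2)$.

For any fixed $c>0$, Proposition~\ref{prop:freedman} now gives
\[
 \PP\Bigl(\sup_t|\Psi_t|\ge c\eps\Bigr)\le2\exp\bigl(-\Omega(\eps^2/(\eta L^2))\bigr)=\exp(-\Omega(L^{11/10})).
\]
We apply this for $s=0,\theta/r,2\theta/r,\dots,\theta$. By Lagrange interpolation, there is a constant $c=c(r)>0$ such that a polynomial of degree at most $r-2$ bounded by $c\eps$ at these points is less than $\eps$ in absolute value on $[0,\theta]$. This completes the proof.
\end{proof}

Call $v$ \emph{clean} if neither $v$ nor any atom of a block in $\cS_v$ belongs to $W_T$. By \eqref{eq:basic}, only $e^{O(L)}$ of the sums $P_{v,A}$ and $Q_{v,x}$ at a given atom have any terms, and the blocks of $\cS_v$ contain $e^{O(L)}$ atoms. Lemmas~\ref{lem:poly} and~\ref{lem:H} and the union bound give
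\begin{equation}\label{eq:clean}
 \PP(v\text{ is not clean})\le e^{-10L}.
\end{equation}

\subsection{The residual system}

\begin{proof}[Proof of Proposition~\textup{\ref{prop:round}}]
Suppose that a block $S$ and an atom $u\in S$ satisfy $S\setminus\{u\}\subseteq I$, and that $u$ either lies in $V^*$, or lies in $I$ and was selected last among the atoms of $S$. Let $x$ be the last atom of $S\setminus\{u\}$ to be selected. Just before this selection, $x$ and $u$ were live, unflagged and adjacent. So $u$ was killed, a contradiction. Hence $I$ is independent and $V^*\subseteq X^*$. Every set $S\setminus I\subseteq X^*$ has at least two atoms, since $I$ is independent and covers no atom of $X^*$. Thus $(\cS^*,X^*,V^*)$ is a marked system.

\emph{Proof of \textup{(1)}.} If $S\subseteq I\cup I^*$, then $S\setminus I\subseteq I^*$ contains a block of $\cS^*$, which is impossible. If $I^*\cup\{v\}$ contains a block $S\setminus I$ of $\cS^*$, then $I\cup I^*\cup\{v\}$ contains $S$.

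\emph{Proof of \textup{(2)}.} An atom $v\in X^*$ is neither selected nor flagged, so it satisfies \eqref{eq:flag1} and \eqref{eq:flag2} at time $T$. Each block of $\cS_v^*$ of size $k+1$ equals $S\setminus I$ for some $S\in\cS_v$ of order $k$ at $v$, and $\theta^*\le b(T)$. It follows that the sums in (S1) and (S2) for the new system, evaluated at $\theta^*$, are at most $P_{v,A}$ and $Q_{v,x}$, respectively. Both are less than $\eta$. Moreover,
\[
 (F^*_v)'(t)\le\sum_{k\ge1}kn_k(v)t^{k-1}=\pi_*H_v(T,T+\pi_*t),
\]
and \eqref{eq:flag2} applies because $T+\pi_*t\le\theta$.

\emph{Proof of \textup{(3)}.} Let $\mathcal E_v$ be the event that $v$ is clean and is not covered by $I$. On this event $v\in X^*$, and the last assertion of (3) follows from \eqref{eq:clean}.

Call $v$ \emph{open} at time $t$ if $v\notin J_t\cup W_t$ and no $S\in\cS_v$ has $S\setminus\{v\}\subseteq J_t$. An open atom $v$ stops being open, permanently, when any live atom $x$ with $m_x\ge1$ is selected. By \eqref{eq:mult} and \eqref{eq:flag2}, this happens at rate at least
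\[
 \frac1\pi\sum_x\bigl(m_x-m_x(m_x-1)\bigr)\ge H_v(t,t)-\frac\eta\theta\ge F_v'(t)-\frac{2\eps}\theta.
\]
So $\vb1_{\{v\text{ is open}\}}\exp(F_v(t)-2\eps t/\theta)$ is a supermartingale. On $\mathcal E_v$ the atom $v$ is open at time $T$, and therefore $\PP(\mathcal E_v)\le e^{2\eps-F_v(T)}$.

Suppose that $\mathcal E_v$ occurs. At time $T$, \eqref{eq:flag2} gives
\[
 \sum_{k\ge1}n_k(v)(\theta^*)^k=\int_T^\theta H_v(T,s)\,ds\ge F_v(\theta)-F_v(T)-\eps.
\]
Let $S$ have order $k$ at $v$. Since $v$ is clean, $S\setminus I$ consists of $v$ and $k$ atoms of $V^*$. This set is a block of $\cS_v^*$ arising from no other block of $\cS$, unless some block $S'\ne S$ has $S'\setminus I\subseteq S\setminus I$. In that case $|S\cap S'|\ge|S'\setminus I|\ge2$, and $S\cap S'$ contains a live atom $z\ne v$. The triple $(S,S',z)$ then contributes at least $b^k\ge(\theta^*)^k$ to $R_v$. Hence these exceptional blocks account for at most $\eta\le\eps$ in the displayed sum, which proves the lower bound on $F_v^*(\theta^*)$.

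\emph{Proof of \textup{(4)}.} By (F1), $\PP(v\in V_T)=\pi_*$. At time $T$, we have $Z_v=p_v(\theta)$ unless $v$ is flagged, and both quantities lie in $[0,1]$. Thus $\EE|Z_v-p_v(\theta)|\le e^{-10L}$. By Lemma~\ref{lem:product}, $p_v(\theta)$ has mean $\theta$, and
\[
 \operatorname{Var}\Bigl(\sum_{v\in V}p_v(\theta)\Bigr)\le(e^\eta-1)\theta^2|V|^2+\theta|V|.
\]
The remaining assertions follow from the Cauchy--Schwarz inequality.
\end{proof}

\section{Completing the process}\label{sec:complete}

If $G$ is a polynomial of degree at most $r-1$ with non-negative coefficients and $G(0)=0$, then
\begin{equation}\label{eq:euler}
 G(t)\le tG'(t)\le rG(t)\qquad\text{and}\qquad tG''(t)\le rG'(t)\qquad(t\ge0).
\end{equation}

\subsection{The value of $\tau$}

\begin{lemma}\label{lem:tau}
For sufficiently large $D$, equation \eqref{eq:tau} has exactly one solution $\tau\ge\rho$. It satisfies
\[
 \tau=\Bigl(1+O\Bigl(\frac{\log\log D}{\log D}\Bigr)\Bigr)\rho,\qquad \tau\le\frac{2\log D}D,\qquad F(\tau)=(1+o(1))\log D.
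\]
\end{lemma}

\begin{proof}
Since $F(1/D)\le r-1$ and $F((\log D)/D)\ge\log D$, we have $1/D\le\rho\le(\log D)/D$. By \eqref{eq:euler}, $D\le F'(\rho)\le rD\log D$. So the function $h=F-\log F'$ satisfies $-\log(r\log D)\le h(\rho)\le0$. For $t\ge\rho$, we have $tF'(t)\ge\log D\ge2r$, and hence
\[
 h'(t)\ge F'(t)-\frac rt\ge\frac{F'(t)}2\ge\frac{\log D}{2\rho}.
\]
Thus $h$ has exactly one zero $\tau\ge\rho$, and $\tau-\rho\le2\rho\log(r\log D)/\log D$. The other two estimates follow from this one.
\end{proof}

\subsection{Parameters of the rounds}

Let $L_*$ be a sufficiently large constant depending only on $r$. We define deterministic polynomials $G_j$ and numbers $\theta_j$, starting with $G_0=F$ and $\theta_0=\tau$. We write
\[
 L_j=G_j(\theta_j),\qquad \beta_j=L_j-\log G_j'(\theta_j),
\]
so that $\beta_0=0$. Let $\eps_j,\eta_j,\kappa_j$ be given by \eqref{eq:params} with $L=L_j$. We stop at the first index $j_*$ with $L_{j_*}\le L_*$.

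For $j<j_*$, we omit the subscript $j$ and choose $T\in(0,\theta)$ with $G(T)=L-(2r+2)\log L$. Let $g=G'+2\eps/\theta$, so that $\pi_*=\exp(-G(T)-2\eps T/\theta)$. We define
\[
 \theta_{j+1}=\frac{\theta-T}{\pi_*},\qquad G_{j+1}(t)=G(T+\pi_*t)-G(T)+\frac{\eps\pi_*t}\theta.
\]
The polynomial $G_{j+1}$ again has non-negative coefficients, degree at most $r-1$, and no constant term. Direct substitution gives
\begin{align*}
 L_{j+1}&=L-G(T)+\eps(1-T/\theta),\\
 \beta_{j+1}&=\beta_j+\eps(1+T/\theta)-\log\Bigl(1+\frac{\eps}{\theta G'(\theta)}\Bigr).
\end{align*}
In particular $L_{j+1}\le(2r+3)\log L_j\le2^{-10}L_j$, so $j_*$ is finite and $\eps_j\le\eps_{j+1}/2$. Hence
\begin{equation}\label{eq:sumeps}
 \sum_{j<j_*}\eps_j\le2L_*^{-1/10}\le\frac12.
\end{equation}
Since $\theta G'(\theta)\ge L\ge1$, we also have $0\le\beta_{j+1}-\beta_j\le2\eps_j$. Thus $0\le\beta_j\le1$ for all $j\le j_*$, and \eqref{eq:euler} yields
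\begin{equation}\label{eq:theta}
 L_je^{-L_j}\le\theta_j\le3rL_je^{-L_j}.
\end{equation}
For $j<j_*$, it follows that $\theta\ge e^{-2L}$ and $\theta/\pi_*\le3re^{2\eps}L^{-2r-1}\le\kappa$. We shall also use
\begin{equation}\label{eq:step}
 \pi_*e^{-L_{j+1}}\le e^{-L},\qquad \pi_*\theta_{j+1}=\theta-T\le\theta/4,\qquad \eta_j\le\kappa_{j+1}.
\end{equation}
The second inequality holds because convexity gives $T/\theta\ge G(T)/L\ge3/4$, and the third because $L_{j+1}=O(\log L_j)$.

A marked system is \emph{$j$-admissible} if it is $(\theta_j,\kappa_j)$-sparse and $F_v'\le G_j'$ on $[0,\theta_j]$ for every atom $v$. For $j<j_*$, such a system satisfies the hypotheses of Proposition~\ref{prop:round}. By part (2) of that proposition and \eqref{eq:step}, the resulting system is always $(j+1)$-admissible.

\subsection{Iterating the round}

\begin{lemma}\label{lem:iterate}
There are numbers $K_j=O(1)$ for $0\le j\le j_*$ such that every $j$-admissible system $(\cS,X,V)$ has a random independent set $I\subseteq V$ with the following properties.
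\begin{enumerate}
\item $|\PP(v\in I)-\theta_j|\le K_je^{-L_j}$ for every $v\in V$.
\item $\PP(I\text{ does not cover }v)\le K_je^{-F_v(\theta_j)}$ for every $v\in X$.
\item $\EE\bigl||I|-\theta_j|V|\bigr|\le K_je^{-L_j}|V|+2\sqrt{\theta_j|V|}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We put $K_{j_*}=\max\{e^{L_*},3rL_*\}$ and $K_j=e^{4\eps_j}K_{j+1}+\eps_j$ for $j<j_*$. By \eqref{eq:sumeps}, $K_j\le e^2(K_{j_*}+1)=O(1)$. We use downward induction on $j$. For $j=j_*$, the empty set has the required properties, by \eqref{eq:theta} and $F_v(\theta_j)\le L_*$.

Let $j<j_*$, and omit the subscript $j$ from the parameters. Proposition~\ref{prop:round} gives an independent set $I_0$ and a $(j+1)$-admissible system $(\cS^*,X^*,V^*)$. Conditional on this round, let $I^*$ be given by the induction hypothesis. Then $I=I_0\cup I^*$ is independent.

By Proposition~\ref{prop:round}(4) and \eqref{eq:step}, for $v\in V$ we have
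\[
 |\PP(v\in I)-\theta|\le|\EE(Z_v)-\theta|+\PP(v\in V^*)K_{j+1}e^{-L_{j+1}}\le e^{-10L}+K_{j+1}e^{-L},
\]
which proves (1). By Proposition~\ref{prop:round}(1) and (3), the probability that $I$ does not cover $v$ is at most
\[
 e^{-10L}+e^{2\eps-F_v(T)}\cdot K_{j+1}e^{2\eps-F_v(\theta)+F_v(T)}.
\]
Since $F_v(\theta)\le L$, this proves (2). Finally,
\[
 |I|-\theta|V|=\Bigl(\sum_{v\in V}Z_v-\theta|V|\Bigr)+\bigl(|I^*|-\theta_{j+1}|V^*|\bigr).
\]
By Proposition~\ref{prop:round}(4) and \eqref{eq:theta}, the first bracket has expected absolute value at most $\eps e^{-L}|V|+\sqrt{\theta|V|}$; here we use $L\sqrt\eta=o(\eps)$. Since $\EE|V^*|\le\pi_*|V|$, the induction hypothesis, Jensen's inequality and \eqref{eq:step} bound that of the second bracket by
\[
 K_{j+1}e^{-L_{j+1}}\pi_*|V|+2\sqrt{\theta_{j+1}\pi_*|V|}\le K_{j+1}e^{-L}|V|+\sqrt{\theta|V|}.
\]
Adding the two bounds proves (3).
\end{proof}

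\subsection{Bounds for $|I|$}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
We take $V=X$, $L=F(\tau)$ and $\kappa=\kappa_0$. By Definition~\ref{def:mixed} and Lemma~\ref{lem:tau}, each of the sums in (S1) and (S2), evaluated at $\tau$, is at most
\[
 r(2\log D)^{r-1}(\log D)^{-3r}=O(L^{-2r-1})\le\kappa.
\]
Also $F_v'\le F'$. So the system is $0$-admissible, and part (1) follows from Lemma~\ref{lem:iterate}.

For part (2), let $\Lambda=\sum_ve^{-F_v(\tau)}$, so that $\Lambda\ge ne^{-L}$. First suppose $\tau n\ge L^2$. By \eqref{eq:theta}, $\sqrt{\tau n}\le\tau n/L\le3r\Lambda$. If $u(I)$ denotes the number of atoms not covered by $I$, then Lemma~\ref{lem:iterate} gives
\[
 \EE\bigl(\bigl||I|-\tau n\bigr|+u(I)\bigr)=O(\Lambda).
\]
We fix an outcome in which this quantity is at most its mean, and extend $I$ to a maximal independent set. Only uncovered atoms can be added, so the resulting set has the required size.

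Now suppose $\tau n<L^2$. We show that the assertion is then trivial. Summing (S1) over the pairs containing $v$ shows that the blocks of size at least three contribute at most $\tau n\kappa$ to $F_v(\tau)$. Let $\bar d$ be the average of $d_2(v)$. By convexity and (S2),
\[
 n\bar d(\bar d-1)\le\sum_vd_2(v)(d_2(v)-1)=\sum_{x\ne y}c_2(x,y)\le n^2\kappa/\tau,
\]
so $\bar d\tau\le\tau+\sqrt{\tau n\kappa}$. As $L^2\kappa=o(1)$, the average of $F_v(\tau)$ is at most one. Jensen's inequality gives $\Lambda\ge n/e$, and every maximal independent set satisfies $||I|-\tau n|\le n\le e\Lambda$.
\end{proof}

\begin{proof}[Deduction of Corollary~\textup{\ref{cor:main}}]
By Lemma~\ref{lem:tau}, $F_v(\tau)\ge(1-1/\log D)F(\tau)\ge F(\tau)-2$. By \eqref{eq:tau} and \eqref{eq:euler},
\begin{equation}\label{eq:err}
 e^{-F(\tau)}=\frac1{F'(\tau)}\le\frac{\tau}{F(\tau)}=O\Bigl(\frac\tau{\log D}\Bigr).
\end{equation}
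The corollary follows from Theorem~\ref{thm:main}(2) and Lemma~\ref{lem:tau}.
\end{proof}

\begin{proof}[Deduction of Theorems~\textup{\ref{thm:uniform}} and~\textup{\ref{thm:maxdegree}}]
We use block size $r+1$, with $F(t)=dt^r$ and $D=d^{1/r}$. Since $\log D\le\log d$, Definition~\ref{def:uniform} implies Definition~\ref{def:mixed}. With $L=d\tau^r$, equation \eqref{eq:tau} reads
\[
 rL=\log d+(r-1)\log L+r\log r.
\]
As $L=(1+o(1))(\log d)/r$, this gives
\[
 \tau^r=\frac{\log d+(r-1)\log\log d+O(1)}{rd}.
\]
Multiplying $\tau$ by $1+O(1/\log d)$ changes only the term $O(1)$. Theorem~\ref{thm:uniform} now follows from Corollary~\ref{cor:main}, and Theorem~\ref{thm:maxdegree} follows from Theorem~\ref{thm:main}(1) and \eqref{eq:err}.
\end{proof}

\section{Geometric applications and Steiner systems}\label{sec:apps}

The set systems in this section are those used in~\cite{SV}.

\begin{proof}[Proof of Theorem~\textup{\ref{thm:arc}}]
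The collinear triples form a regular set system with $n=q^2+q+1$ and $d=(q^3-q)/2$. Each pair of points lies in $q-1$ blocks and has $\binom{q-1}2$ common links. So Theorem~\ref{thm:uniform} applies with $r=2$. Since $n^2/(2d)=q+O(1)$ and $\log d=3\log q+O(1)$, it gives a complete arc $I$ with $|I|^2=q(3\log q+\log\log q+O(1))$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:polar}}]
The parameter $e$ is $0$ for hyperbolic quadrics, $1$ for parabolic quadrics and symplectic spaces, and $2$ for elliptic quadrics. For Hermitian varieties it is $\frac12$ in odd and $\frac32$ in even projective dimension. Let
\[
 v_j=\frac{(q^j-1)(q^{j+e-1}+1)}{q-1}.
\]
We use the standard counts recalled in~\cite[Section~10.3]{SV}. The collinearity graph has $v_m$ vertices and degree $d=qv_{m-1}$. Two adjacent vertices have $q-1+q^2v_{m-2}$ common neighbors, and two non-adjacent vertices have $v_{m-1}$.

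Since $v_j\ge q^2v_{j-1}/2$ for $j\ge2$, all codegrees are at most $3v_{m-1}=3d/q$. Also
\[
 \log d=(2m+e-3)\log q+O(1)=O(q^{1/7}\log q),
\]
so $(\log d)^6\le q/3$ for large $q$. Theorem~\ref{thm:uniform} applies with $r=1$. As $m\ge3$, we have $v_m/d=q+O(1)$, and the resulting maximal partial ovoid has size
\[
 (q+O(1))(\log d+O(1))=(2m+e-3)q\log q+O(q).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:steiner}}]
A Steiner triple system is regular of degree $(n-1)/2$. Each pair lies in one block and has no common link. We apply Theorem~\ref{thm:uniform} with $r=2$.
\end{proof}

\section{Necessity of a logarithmic factor}\label{sec:sharp}

\begin{proposition}\label{prop:sharp}
For arbitrarily large $d$, there is a $d$-regular graph, on $n$ vertices say, with codegrees at most $(2+o(1))d/\log d$ and independence number at most $(\frac12+o(1))n(\log d)/d$.
\end{proposition}

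\begin{proof}
Let $m$ be large and $k=\lfloor\frac12\log m\rfloor$. We take the Hamming graph on $\{1,\dots,m\}^k$, in which two vertices are adjacent if they differ in exactly one coordinate. Its degree is $d=k(m-1)$, so $k=(\frac12+o(1))\log d$. Two vertices have at most $m-2\le d/k$ common neighbors. The vertex set splits into cliques of size $m$, so every independent set has size at most $n/m\le nk/d$.
\end{proof}

For any $r\ge2$, these graphs are antichains with degree vector $(d,0,\dots,0)$, for which $D=d$ and $\rho=\tau=(\log d)/d$. They satisfy Definition~\ref{def:mixed} with $\frac13\log D$ in place of $(\log D)^{3r}$, but have no independent set of size $(1-o(1))\rho n$.

\section*{Concluding Remarks}

$\bullet$ We do not know the least power of $\log D$ for which Corollary~\ref{cor:main} holds. For graphs it lies between $1$ and $6$. The dependence on $r$ in our exponent comes from Lemma~\ref{lem:poly} and from the comparison of $\tau$ with $1/D$. It would be interesting to know whether an absolute constant suffices.

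$\bullet$ Theorem~\ref{thm:maxdegree} improves the earlier bounds in the second-order term and in the sparseness hypothesis, but not in the leading constant. It is stated for maximum degree, and does not replace the results for degeneracy and for local demands in~\cite{DLMVY,YZ2}.

$\bullet$ Schillewaert and Verstra\"ete~\cite{SV} also give a deterministic polynomial-time algorithm for $\delta$-sparse systems. We have not derandomized the process of Section~\ref{sec:process}. Its flagging rule and discard rates distinguish it from the random greedy algorithm, so it also leaves open the question of Bennett and Bohman~\cite{BB} on the final size of that algorithm's output.

\end{document}
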